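\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lp}[1]{\mathrm{L}^{#1}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\hH}{\hat{\mathrm{H}}}
\newcommand{\cH}{\mathring{\mathrm{H}}}
\newcommand{\Cc}{\mathring{\mathrm{C}}^{\infty}}
\newcommand{\tantr}{\pi_{\tau}}
\newcommand{\tanxtr}{\gamma_{\tau}}
\newcommand{\tangrad}{\nabla_{\tau}}
\newcommand{\Gc}{\Gamma^{\mathsf{c}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{#1.~Step:} \emph{#2}}
\DeclareMathOperator{\rot}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
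\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak versus strong $\mathrm{L}^2$ regularity]{Weak versus strong $\mathrm{L}^2$ regularity for partial tangential traces with rough interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fields in $\sH(\rot,\Omega)$, $\Omega\subseteq\R^3$, whose tangential trace is square integrable, in the weak sense, on an open part $\Gamma$ of $\partial\Omega$. Skrepek and Pauly approximated them by smooth fields when $\Omega$ and $\Gamma$ are strongly Lipschitz. We extend this to weakly Lipschitz, possibly unbounded, domains and to sets $\Gamma$ that are locally continuous subgraphs or Sobolev extension domains, with no condition on a closed set of logarithmic capacity zero. For arbitrary open $\Gamma$ we give necessary and sufficient conditions. Finally, we show that on every such domain the approximation fails for some $\Gamma$ bounded by a rectifiable Jordan curve. Hence the question of Weiss and Staffans on mixed boundary conditions for Maxwell's equations has a negative answer in general.
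\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^3$ be a Lipschitz domain with outer normal $\nu$, and let
\[
  \sH(\rot,\Omega)=\{f\in\Lp2(\Omega)\mid \rot f\in\Lp2(\Omega)\}.
\]
For $f$ in $\Cc(\R^3)$, the space of smooth fields with compact support, the \emph{tangential trace} is $\tantr f=(\nu\times f)\times\nu$ and the \emph{twisted tangential trace} is $\tanxtr f=\nu\times f$. Two such fields satisfy
\begin{equation}\label{eq:green}
  b(f,g)\coloneqq\scp{\rot f}{g}_{\Lp2(\Omega)}-\scp{f}{\rot g}_{\Lp2(\Omega)}
  =\scp{\tanxtr f}{\tantr g}_{\Lp2(\partial\Omega)}.
\end{equation}
This identity gives a weak meaning to the traces of a general $f\in\sH(\rot,\Omega)$ on an open set $\Gamma\subseteq\partial\Omega$, see Definition~\ref{def:trace}. It leads to the spaces
\begin{align*}
  \hH_\Gamma(\rot,\Omega)&=\{f\in\sH(\rot,\Omega)\mid\tantr f\in\Lp2(\Gamma)\},\\
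  \cH_\Gamma(\rot,\Omega)&=\{f\in\sH(\rot,\Omega)\mid\tantr f=0\text{ on }\Gamma\},
\end{align*}
which we shorten to $\hH_\Gamma$ and $\cH_\Gamma$. The competing strong definition takes limits of smooth fields. Our subject is the following question.
\begin{center}
  \emph{For which $\Gamma$ do the weak and the strong definition agree?}
\end{center}

For $\Gamma=\partial\Omega$ they agree by a theorem of Ben Belgacem, Bernardi, Costabel and Dauge \cite{BBCD}. For a boundary that is split into open parts $\Gamma_0$ and $\Gamma_1$, Weiss and Staffans \cite[Sec.~5]{WS} asked whether the $\sH^1$ fields that vanish on $\Gamma_0$ are dense in $\hH_{\partial\Omega}\cap\cH_{\Gamma_0}$; see also \cite[Sec.~6]{SP}. The closest earlier work is that of Skrepek and Pauly \cite{SP}. Write $\Cc_A(\R^3)$ for the elements of $\Cc(\R^3)$ whose support has positive distance from $A$. They proved that $\Cc(\R^3)$ is dense in $\hH_{\Gamma_1}$ and that $\Cc_{\Gamma_0}(\R^3)$ is dense in $\hH_{\partial\Omega}\cap\cH_{\Gamma_0}$, provided that both $\Omega$ and the interface between the two parts are strongly Lipschitz. For vanishing traces and the $\sH(\rot,\Omega)$ norm, bounded weakly Lipschitz pairs are covered by \cite{BPS}. More recently, measurable impedance coefficients were treated in \cite{SW}, working with the weakly defined space, and a trace theory on non-Lipschitz domains that uses no boundary measure was developed in \cite{CCRT}.

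We prove three main theorems. In all of them $\Omega$ only has to be \emph{weakly} Lipschitz, i.e., locally a bi-Lipschitz image of a half-space. We say that $\Gamma$ is \emph{modelled on} $V\subseteq\R^2$ at $p$ if it coincides with $V$ in some such chart around $p$. The first theorem contains both results of \cite{SP}.

\begin{theorem}\label{th:A}
Let $\Omega$ be a weakly Lipschitz domain, bounded or not, let $\Gamma_1\subseteq\partial\Omega$ be open and $\Gamma_0=\partial\Omega\setminus\overline{\Gamma_1}$. Let $N\subseteq\partial\Omega$ be closed with logarithmic capacity zero. Suppose that at each point of $\partial\Gamma_1\setminus N$ the set $\Gamma_1$ is modelled on the subgraph of a continuous function or on an $\sH^1$ extension domain. Then $\Cc(\R^3)$ is dense in $\hH_{\Gamma_1}$, and $\Cc_{\Gamma_0}(\R^3)$ is dense in $\hH_{\partial\Omega}\cap\cH_{\Gamma_0}$ with respect to the norm of $\hH_{\partial\Omega}$.
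\end{theorem}

This allows cusps, nowhere differentiable graphs and, by \cite{Jones}, fractal interfaces such as the von Koch snowflake. The set $N$ may be any closed countable set, which takes care of checkerboard patterns, spirals, and infinitely many patches that accumulate at a point.

The second theorem has no assumption on the interface, which may even have positive area. For this reason we set $\Gc=\partial\Omega\setminus\Gamma$ and use the closed subspace
\[
  Y_\Gamma\coloneqq\{g\in\hH_{\partial\Omega}\mid\tantr g=0\text{ a.e.\ on }\Gc\}
\]
of $\hH_{\partial\Omega}$. If $\partial\Gamma$ is a null set, then $Y_\Gamma=\hH_{\partial\Omega}\cap\cH_{\partial\Omega\setminus\overline\Gamma}$.

\begin{theorem}\label{th:B}
Let $\Omega$ be a weakly Lipschitz domain and let $\Gamma\subseteq\partial\Omega$ be open. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Cc(\R^3)$ is dense in $\hH_\Gamma$.
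\item $\Cc_{\Gc}(\R^3)$ is dense in $Y_\Gamma$.
\item $b(f,g)=\scp{\tanxtr f}{\tantr g}_{\Lp2(\Gamma)}$ for all $f\in\hH_\Gamma$ and $g\in Y_\Gamma$.
\item The only pair $(E,H)\in Y_\Gamma\times\hH_\Gamma$ with $E=\rot H$, $H=-\rot E$ and $\tantr E+\tanxtr H=0$ on $\Gamma$ is zero.
\item The scalar functions in $\Cc(\R^3)$ are dense in
$W_\Gamma(\Omega)=\{u\in\sH^1(\Omega)\mid u|_\Gamma\in\sH^1(\Gamma)\}$.
\end{enumerate}
For bounded $\Omega$ they are also equivalent to the following condition.
\begin{enumerate}[label=\textup{(\roman*)},start=6]
\item The condenser capacities of the energy $\int_\Omega|\nabla u|^2+\int_\Gamma|\tangrad u|^2$ do not change when $\partial\Gamma$ is removed from $\overline\Omega$ \textup{(}see Definition~\ref{def:cap}\textup{)}.
\end{enumerate}
\end{theorem}

One would hope that these conditions always hold, at least when the interface is a single curve of finite length. The third theorem disproves this and answers the question of Weiss and Staffans in the negative.

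\begin{theorem}\label{th:C}
Let $\Omega$ be any weakly Lipschitz domain with nonempty boundary, for instance a cube or a ball. There is a partition $\partial\Omega=\Gamma_0\cup\Sigma\cup\Gamma_1$ into a rectifiable Jordan curve $\Sigma$ and two open sets with boundary $\Sigma$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sH^1(\Omega)$ is not dense in $\hH_{\Gamma_1}$,
\item $\{h\in\sH^1(\Omega)\mid\tantr h=0\text{ on }\Gamma_0\}$ is not dense in $\hH_{\partial\Omega}\cap\cH_{\Gamma_0}$, not even with respect to the norm of $\sH(\rot,\Omega)$.
\end{enumerate}
\end{theorem}

In a chart, the curve is locally polygonal outside a compact set that can have Hausdorff dimension zero. The construction also shows that logarithmic capacity is the right measure of size for $N$ in Theorem~\ref{th:A}, see Corollary~\ref{co:sharp}.

Condition (iv) explains what is at stake for Maxwell's equations with a perfectly conducting part $\Gamma_0$ and an absorbing part $\Gamma_1$,
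\begin{alignat*}{2}
  \partial_tE=\rot H,\quad\partial_tH&=-\rot E\qquad&&\text{in }\Omega,\\
  \tantr E+\tanxtr H&=0&&\text{on }\Gamma_1,\\
  \tantr E&=0&&\text{on }\Gamma_0.
\end{alignat*}
Formally this system loses energy. If the traces are understood weakly and the density fails, then it nevertheless has a nonzero solution of the form $\mathrm e^t(E,H)$.

The proof in \cite{SP} rests on a regular decomposition that respects the boundary condition on $\Gamma_0$ \cite{PS}, and this is where it needs a Lipschitz interface. We work with $\hH_\Gamma$ first. There a decomposition
\[
  f=w+\nabla u,\qquad w,u\in\sH^1,
\]
\emph{without} boundary conditions is enough, and it does not involve the interface. All geometry is thereby moved into the scalar problem (v), which we study in Section~\ref{sec:W}. Section~\ref{sec:pos} returns to vector fields, and Section~\ref{sec:neg} contains the counterexample.

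\section{Preliminary}

All functions are real; complex ones can be split into real and imaginary parts. We use the same symbols for spaces of functions and of vector fields. We identify $\R^2$ with the boundary of $\R^3_-=\{x_3<0\}$ and $\R$ with the $x_1$-axis. For $\Gamma\subseteq\partial\Omega$, openness and the boundary $\partial\Gamma$ are meant relative to $\partial\Omega$.

\begin{definition}
An open set $\Omega\subseteq\R^3$ is a \emph{weakly Lipschitz domain} if for every $p\in\partial\Omega$ there is a bi-Lipschitz map $\Phi$ from a cube $Q=(-r,r)^3$ onto an open set $O$ such that $\Phi(0)=p$ and $\Phi(Q\cap\R^3_-)=O\cap\Omega$. We call $\Phi$ a \emph{chart} at $p$. An open set $\Gamma\subseteq\partial\Omega$ is \emph{modelled on} the open set $V\subseteq\R^2$ at $p$ if $\Phi(Q\cap V)=O\cap\Gamma$ for some chart at $p$.
\end{definition}

From now on $\Omega$ is a weakly Lipschitz domain and $\Gamma\subseteq\partial\Omega$ is open. Reflecting $x_1$ if necessary, we take all charts to be orientation preserving.

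We recall some standard facts, cf.\ \cite{BPS,GMM}. The substitutions $u\mapsto u\circ\Phi$ and $f\mapsto(\mathrm D\Phi)^{\mathsf T}(f\circ\Phi)$ are isomorphisms between the corresponding $\sH^1$ spaces and $\sH(\rot)$ spaces, respectively. Hence the trace is bounded from $\sH^1(\Omega)$ to $\Lp2$ of any bounded part of $\partial\Omega$, and every $u\in\sH^1(\Omega)$ with bounded support is an $\sH^1(\Omega)$ limit of smooth functions supported in a fixed ball. In a chart the vectorial surface element is $\nu\dd\sigma=\partial_1\Phi\times\partial_2\Phi\dd x_1\mathrm dx_2$, and \eqref{eq:green} holds for smooth fields.

A tangential field $q$ is described in a chart by its components $q_j=(q\circ\Phi)\cdot\partial_j\Phi$, $j=1,2$. The tangential gradient $\tangrad u$ has the components $\partial_j(u\circ\Phi)$, and $\sH^1(\Gamma)$ consists of those $u\in\Lp2(\Gamma)$ that are locally $\sH^1$ in charts and have $\tangrad u\in\Lp2(\Gamma)$. For tangential fields $q,q'$ we have
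\begin{equation}\label{eq:wedge}
  \int_{O\cap\partial\Omega}(\nu\times q)\cdot q'\dd\sigma=\int_{Q\cap\R^2}(q_1q_2'-q_2q_1').
\end{equation}
Integrals of the form $\int\nabla u\cdot(\nabla a\times\nabla c)$ are invariant under charts. In the half-space, Gauss' theorem gives
\begin{equation}\label{eq:flat}
  \int_{\R^3_-}\nabla u\cdot(\nabla a\times\nabla c)=\int_{\R^2}u\,(\partial_1a\,\partial_2c-\partial_2a\,\partial_1c)
\end{equation}
for $u\in\sH^1(\R^3_-)$, $a\in\Cc(\R^3)$ and smooth $c$.

We use the weak traces of \cite{SP}. Note that the form $b$ from \eqref{eq:green} is defined, bounded and antisymmetric on $\sH(\rot,\Omega)$.

\begin{definition}\label{def:trace}
A field $f\in\sH(\rot,\Omega)$ belongs to $\hH_\Gamma$ if there is a tangential $q\in\Lp2(\Gamma)$ with
\begin{equation}\label{eq:weak}
  b(f,\phi)=\scp{\nu\times q}{\tantr\phi}_{\Lp2(\Gamma)}\quad\text{for all }\phi\in\Cc_{\Gc}(\R^3).
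\end{equation}
Then $q$ is unique, and we write $\tantr f=q$ and $\tanxtr f=\nu\times q$ on $\Gamma$. With
\[
  \norm{f}_{\hH_\Gamma}^2=\norm f_{\Lp2(\Omega)}^2+\norm{\rot f}_{\Lp2(\Omega)}^2+\norm{\tantr f}_{\Lp2(\Gamma)}^2
\]
this is a Hilbert space. The subspace on which $q=0$ is $\cH_\Gamma$.
\end{definition}

By the facts above, $\sH^1$ fields with bounded support lie in the closure of $\Cc(\R^3)$ in $\hH_{\partial\Omega}$, and their weak traces are the usual ones. Since charts do not preserve smoothness, we also need Lipschitz test objects.

\begin{lemma}\label{le:lip}
Let $a,c\colon\R^3\to\R$ be Lipschitz continuous and let $\supp a$ be compact.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $a\nabla c\in\hH_{\partial\Omega}$ and $\tantr(a\nabla c)=a\tangrad c$. If $\supp a\cap\Gc=\emptyset$, then \eqref{eq:weak} remains true for $\phi=a\nabla c$.
\item Multiplication by $a$ is bounded on $\hH_\Gamma$, and $\tantr(af)=a\tantr f$.
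\item The fields with bounded support are dense in $\hH_\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_n,c_n$ be mollifications of $a,c$. They converge uniformly, and their gradients converge boundedly almost everywhere. As $\rot(a_n\nabla c_n)=\nabla a_n\times\nabla c_n$, we get $a_n\nabla c_n\to a\nabla c$ in $\sH(\rot,\Omega)$. On $Q\cap\R^2$ the functions $c_n\circ\Phi$ converge uniformly and have bounded Lipschitz constants. Hence $\tantr(a_n\nabla c_n)=a_n\tangrad c_n$ converges weakly in $\Lp2(\partial\Omega)$ to $a\tangrad c$. We can therefore pass to the limit in \eqref{eq:weak} with $a_n\nabla c_n$ in the role of $f$ or, under the support condition, in the role of $\phi$. This proves (a).

The product rule gives $b(af,\phi)=b(f,a\phi)$, and $a\phi=\sum_ia\phi_i\nabla x_i$ is an admissible test field by (a). This proves (b). For (c), multiply by $\chi(\cdot/n)$, where $\chi\in\Cc(\R^3)$ equals $1$ near $0$.
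\end{proof}

A closed set has \emph{logarithmic capacity zero} if it carries no compactly supported probability measure $\mu$ with $\iint\log\frac1{|x-y|}\dd\mu(x)\dd\mu(y)<\infty$. This property is bi-Lipschitz invariant. A compact subset of $\R^2$ has it if and only if there are Lipschitz functions $\beta_n\colon\R^2\to[0,1]$ that equal $1$ near the set and tend to $0$ in $\sH^1(\R^2)$, see \cite[Ch.~2]{AH}. In particular such a set has area zero.

\section{Density results for \texorpdfstring{$W_\Gamma(\Omega)$}{W}}\label{sec:W}

\begin{definition}
We equip $W_\Gamma=W_\Gamma(\Omega)=\{u\in\sH^1(\Omega)\mid u|_\Gamma\in\sH^1(\Gamma)\}$ with the Hilbert space norm $(\norm u_{\sH^1(\Omega)}^2+\norm u_{\sH^1(\Gamma)}^2)^{1/2}$, and we denote the closure of $\Cc(\R^3)$ in it by $S_\Gamma=S_\Gamma(\Omega)$. A point $p\in\overline\Omega$ is \emph{regular} if it has an open neighborhood $O\subseteq\R^3$ such that every $u\in W_\Gamma$ that vanishes outside a compact subset of $O$ lies in $S_\Gamma$.
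\end{definition}

Compactly supported Lipschitz functions belong to $S_\Gamma$, because their mollifications converge weakly in $W_\Gamma$. Multiplication by such a function is bounded on $W_\Gamma$ and therefore preserves $S_\Gamma$. Functions with bounded support are dense in $W_\Gamma$, and the truncations $\max\{-n,\min\{u,n\}\}$ converge to $u$ in $W_\Gamma$. By a partition of unity,
\begin{equation}\label{eq:local}
  \text{$u\in W_\Gamma$ lies in $S_\Gamma$ if $\supp u$ is compact and consists of regular points.}
\end{equation}
Thus $W_\Gamma=S_\Gamma$ if and only if all points are regular. Points of $\Omega$ are regular by mollification.

We call an open set $V\subseteq\R^2$ a \emph{good model} if $W_V(\R^3_-)=S_V(\R^3_-)$.

\begin{lemma}\label{le:model}
If $\Gamma$ is modelled at $p$ on a good model, then $p$ is regular.
\end{lemma}

\begin{proof}
Let $u\in W_\Gamma$ have compact support in $O=\Phi(Q)$. Extended by zero, $u\circ\Phi$ lies in $W_V(\R^3_-)$ and is a limit of smooth functions $v_n$. Choose $\chi\in\Cc(Q)$ equal to $1$ near its support. The Lipschitz functions $(\chi v_n)\circ\Phi^{-1}$ lie in $S_\Gamma$ and converge to $u$.
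\end{proof}

The first class of models is handled by the classical translation argument. In the next two proofs we extend functions from $\R^3_-$ to $\R^3$ by even reflection.

\begin{lemma}\label{le:graph}
The sets $\emptyset$, $\R^2$ and $\{x_2<h(x_1)\}$, where $h\colon\R\to\R$ is continuous, are good models.
\end{lemma}

\begin{proof}
Each of these sets $V$ satisfies $\overline V\subseteq V+te_2$ for $t>0$. Let $u\in W_V$ have compact support and let $G\in\Lp2(\R^2)$ be the extension by zero of $\tangrad u|_V$. The translate $u_t=u(\cdot-te_2)$ has tangential gradient $G_t=G(\cdot-te_2)$ on $V+te_2$. Hence $u_t\to u$ in $W_V$ as $t\downarrow0$.

Fix $t$ and let $v_\epsilon=u_t*\rho_\epsilon$, where we convolve with a mollifier in the variables $x_1,x_2$ only. Bounded parts of $V$ have positive distance from the complement of $V+te_2$. So for small $\epsilon$ we have $\tangrad v_\epsilon=G_t*\rho_\epsilon$ on $V$, and $v_\epsilon\to u_t$ in $W_V$. Finally, $v_\epsilon$, $\partial_1v_\epsilon$ and $\partial_2v_\epsilon$ lie in $\sH^1(\R^3)$. By the trace theorem the mollifications of $v_\epsilon$ in all three variables converge both in $\sH^1(\R^3)$ and in $\sH^1(\R^2)$.
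\end{proof}

\begin{corollary}\label{co:full}
All points of $\overline\Omega\setminus\partial\Gamma$ are regular. In particular $W_{\partial\Omega}=S_{\partial\Omega}$, and this space is contained in $S_\Gamma$ for every $\Gamma$.
\end{corollary}

A connected open set $V\subseteq\R^2$ is an \emph{$\sH^1$ extension domain} if there is a bounded extension operator $\sH^1(V)\to\sH^1(\R^2)$. Haj{\l}asz, Koskela and Tuominen \cite{HKT} proved that for every such domain there is a $c>0$ with
\begin{equation}\label{eq:thick}
  |V\cap\mathrm B_r(x)|\ge cr^2\quad\text{for all }x\in V,\ 0<r\le1,
\end{equation}
where $|\cdot|$ is the area. For our purpose the extension may even lose half a derivative.

\begin{lemma}\label{le:ext}
Let $V\subseteq\R^2$ be open and satisfy \eqref{eq:thick}, and suppose that every element of $\sH^1(V)$ has an extension in $\sH^{1/2}(\R^2)$. Then $V$ is a good model if and only if $\Cc(\R^2)$ is dense in $\sH^1(V)$. In particular, $\sH^1$ extension domains are good models.
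\end{lemma}

\begin{proof}
By assumption the bounded map $W_V\to\sH^1(V)$, $u\mapsto u|_V$, is onto. If $Z$ is its kernel, it induces an isomorphism $W_V/Z\cong\sH^1(V)$. So it suffices to prove $Z\subseteq S_V$.

Let $w\in Z$, let $B\subseteq\R^3$ be a ball of radius $r\le1$ with center in $V$, and let $m$ be the mean of $w$ over $B$. By \eqref{eq:thick} and the trace and Poincar\'e inequalities,
\[
  cr^2m^2\le\int_{B\cap\R^2}|w-m|^2\le Cr\int_B|\nabla w|^2.
\]
Another use of Poincar\'e's inequality gives $\int_Bw^2\le Cr^2\int_B|\nabla w|^2$. The balls of radius $3\epsilon$ around a maximal $\epsilon$-separated subset of $V$ have bounded overlap and cover $\{\dist(\cdot,V)<2\epsilon\}$. Therefore
\[
  \frac1{\epsilon^2}\int_{\{\dist(\cdot,V)<2\epsilon\}}w^2\le C\int_{\{|x_3|<3\epsilon\}}|\nabla w|^2\to0\qquad(\epsilon\to0).
\]
Hence the functions $w\min\{1,(\dist(\cdot,V)/\epsilon-1)^+\}$ converge to $w$ in $\sH^1(\R^3)$. They vanish within distance $\epsilon$ of $V$. Cutting off at infinity and mollifying, we approximate $w$ in $\sH^1(\R^3)$ by elements of $\Cc(\R^3)$ that vanish on $V$. Thus $w\in S_V$.
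\end{proof}

Next we remove small sets.

\begin{lemma}\label{le:polar}
Let $N\subseteq\partial\Omega$ be closed with logarithmic capacity zero. If all points of $\overline\Omega\setminus N$ are regular, then $W_\Gamma=S_\Gamma$.
\end{lemma}

\begin{proof}
Take a chart at $p\in N$ and let $u\in W_\Gamma$ have compact support in $O$. By truncation we may assume that $u$ is bounded. Choose Lipschitz functions $\beta_n\colon\R^2\to[0,1]$ that equal $1$ near $\Phi^{-1}(N\cap\supp u)$ and tend to $0$ in $\sH^1(\R^2)$ and almost everywhere. Regard them as functions on $Q$ that do not depend on $x_3$, and transport them to $O$. Then $(1-\beta_n)u\in S_\Gamma$ by \eqref{eq:local}. Moreover, $u\nabla\beta_n\to0$ in $\Lp2(\Omega)$ because $u$ is bounded, while $\beta_nu$ and $\beta_n\nabla u$ tend to $0$ by dominated convergence. The same holds on $\Gamma$. Hence $\beta_nu\to0$ in $W_\Gamma$, and $p$ is regular.
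\end{proof}

We close this section with an exact criterion. It follows the pattern of the characterizations of removable sets by Ahlfors and Beurling \cite{AB} and Hedberg \cite{Hed}.

\begin{definition}\label{def:cap}
Let $\Omega$ be bounded, $M=\overline\Omega\setminus\partial\Gamma$, and
\[
  \En(u)=\int_\Omega|\nabla u|^2+\int_\Gamma|\tangrad u|^2\dd\sigma.
\]
For disjoint compact sets $A_0,A_1\subseteq M$ we define
\begin{align*}
  \capa_{\overline\Omega}(A_0,A_1)&=\inf\{\En(u)\mid u\colon\overline\Omega\to[0,1]\text{ Lipschitz},\ u|_{A_j}=j\},\\
  \capa_M(A_0,A_1)&=\inf\{\En(u)\mid u\colon M\to[0,1]\text{ locally Lipschitz},\ u|_{A_j}=j\}.
\end{align*}
Condition (vi) of Theorem~\ref{th:B} means that these two numbers agree for all $A_0,A_1$.
\end{definition}

\begin{theorem}\label{th:cap}
Let $\Omega$ be bounded. If $W_\Gamma=S_\Gamma$, then $\capa_{\overline\Omega}=\capa_M$. Conversely, if $\capa_{\overline\Omega}\le C\capa_M$ for some constant $C$, then $W_\Gamma=S_\Gamma$.
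\end{theorem}

\begin{proof}
Clearly $\capa_M\le\capa_{\overline\Omega}$. Suppose $W_\Gamma=S_\Gamma$, and let $u$ be a competitor for $\capa_M(A_0,A_1)$ with finite energy, so that $u\in W_\Gamma$. For $0<\epsilon<\frac12$, the function $v=\min\{1,(u-\epsilon)^+/(1-2\epsilon)\}$ equals $j$ near $A_j$. Choose $\chi\in\Cc(\R^3\setminus\partial\Gamma)$ equal to $1$ on $A_0\cup A_1$, and smooth $v_n\to v$ in $W_\Gamma$. Then $\chi v+(1-\chi)v_n$ is Lipschitz on $\overline\Omega$, equals $j$ on $A_j$ and converges to $v$. Truncation to $[0,1]$ does not increase its energy. Hence $\capa_{\overline\Omega}(A_0,A_1)\le\En(v)\le(1-2\epsilon)^{-2}\En(u)$, which proves the first claim. We prove the converse in two steps.

\step{1}{Reduce to locally Lipschitz functions.}
We use the Meyers--Serrin argument. Let $u\in W_\Gamma$ and let $(\alpha_i)_{i\ge1}$ be a locally finite smooth partition of unity on $\R^3\setminus\partial\Gamma$ with compact supports. By \eqref{eq:local} and Corollary~\ref{co:full} there are smooth $v_i$ with $\norm{\alpha_iu-v_i}_{W_\Gamma}<2^{-i}\epsilon$. Using cutoff functions we can keep their supports locally finite in $\R^3\setminus\partial\Gamma$. Then $\sum_iv_i$ is locally Lipschitz on $M$ and is $\epsilon$-close to $u$. After truncation and an affine change of values, it remains to show that every locally Lipschitz $u\colon M\to[0,1]$ with $\En(u)<\infty$ lies in $S_\Gamma$.

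\step{2}{Slice into levels.}
Fix $m\in\N$ and put $u_k=\min\{1,(mu-k)^+\}$ for $0\le k<m$. Then $\sum_ku_k=mu$ and $\sum_k\En(u_k)=m^2\En(u)$. Let $(M_n)$ be an increasing compact exhaustion of $M$. The hypothesis, applied to $A_j=M_n\cap\{u_k=j\}$, gives Lipschitz functions $w_{k,n}\colon\overline\Omega\to[0,1]$ that agree with $u_k$ on these two sets and satisfy $\En(w_{k,n})\le C\En(u_k)+1/n$.

A subsequence converges weakly to some $w_k\in S_\Gamma$ with $0\le w_k\le1$ and $\En(w_k)\le C\En(u_k)$. Outside $\{k<mu<k+1\}$ we have $w_k=u_k\in\{0,1\}$, a.e.\ in $\Omega$ and a.e.\ on $\Gamma$. Hence $\nabla w_k$ and $\tangrad w_k$ vanish a.e.\ outside this set. These sets are disjoint for different $k$. Thus $w=\frac1m\sum_kw_k\in S_\Gamma$ satisfies
\[
  |w-u|\le\frac1m\quad\text{and}\quad\En(w)=\frac1{m^2}\sum_k\En(w_k)\le C\En(u).
\]
As $m\to\infty$ these functions converge weakly to $u$. So $u\in S_\Gamma$.
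\end{proof}

\section{Density results for vector fields}\label{sec:pos}

\subsection{Integration by parts}

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) below are the duality argument of \cite[Sec.~4.2]{SP}. We need the opposite direction, and none of the implications uses the regularity of $\Gamma$.

\begin{lemma}\label{le:dual}
Conditions \textup{(i)--(iv)} of Theorem~\ref{th:B} are equivalent.
\end{lemma}

\begin{proof}
Both sides of (iii) are continuous on $\hH_\Gamma\times Y_\Gamma$. They agree for $g\in\Cc_{\Gc}(\R^3)$ by the definition of the trace of $f$. They agree for $f\in\Cc(\R^3)$ by the definition of the trace of $g$ and antisymmetry. Hence each of (i) and (ii) implies (iii).

(iii)$\Rightarrow$(i). Let $f$ be orthogonal to $\Cc(\R^3)$ in $\hH_\Gamma$, and put $g=\rot f$. Testing with $\Cc(\Omega)$ gives $\rot g=-f$. The orthogonality now reads $b(g,\phi)=\scp{\tantr f}{\tantr\phi}_{\Lp2(\Gamma)}$ for all $\phi\in\Cc(\R^3)$. So $g\in Y_\Gamma$ and $\tanxtr g=\tantr f$ on $\Gamma$. By (iii),
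\[
  \norm f_{\sH(\rot,\Omega)}^2=b(f,g)=-\scp{\tantr f}{\tanxtr g}_{\Lp2(\Gamma)}=-\norm{\tantr f}_{\Lp2(\Gamma)}^2,
\]
and $f=0$.

(iii)$\Rightarrow$(iv). A pair as in (iv) satisfies
\[
  \norm E_{\Lp2(\Omega)}^2+\norm H_{\Lp2(\Omega)}^2=b(H,E)=-\norm{\tantr E}_{\Lp2(\Gamma)}^2.
\]

(iv)$\Rightarrow$(ii). Let $E$ be orthogonal to $\Cc_{\Gc}(\R^3)$ in $Y_\Gamma$, and put $H=-\rot E$. As before we get $\rot H=E$ and $b(H,\phi)=-\scp{\tantr E}{\tantr\phi}_{\Lp2(\Gamma)}$ for all $\phi\in\Cc_{\Gc}(\R^3)$. So $H\in\hH_\Gamma$ with $\tanxtr H=-\tantr E$ on $\Gamma$, and (iv) gives $E=0$.
\end{proof}

\subsection{Reduction to scalar functions}

For bounded strongly Lipschitz $\Omega$ and $\Gamma=\partial\Omega$, the next lemma is due to Skrepek \cite{Sk}.

\begin{lemma}\label{le:grad}
Let $u\in\sH^1(\Omega)$ have bounded support. Then $\nabla u\in\hH_\Gamma$ if and only if $u\in W_\Gamma$. In this case $\tantr\nabla u=\tangrad u$ on $\Gamma$.
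\end{lemma}

\begin{proof}
Let $u\in W_\Gamma$ and $\phi\in\Cc_{\Gc}(\R^3)$. Choose $\chi\in\Cc_{\Gc}(\R^3)$ equal to $1$ near $\supp\phi$. By \eqref{eq:local} and Corollary~\ref{co:full}, $\chi u$ is a $W_\Gamma$ limit of smooth functions $u_n$. Applying \eqref{eq:green} to $\nabla u_n$ and $\phi$ and passing to the limit gives \eqref{eq:weak} for $f=\nabla u$ and $q=\tangrad u$.

Conversely, let $\nabla u\in\hH_\Gamma$ and $q=\tantr\nabla u$. Take a chart with $O\cap\partial\Omega\subseteq\Gamma$, a function $a\in\Cc(Q)$, and $c\in\{x_1,x_2\}$. Transported to $O$, both functions have Lipschitz extensions to $\R^3$, the first one by zero. By Lemma~\ref{le:lip} we may test \eqref{eq:weak} with the resulting field $a\nabla c$. In view of \eqref{eq:wedge} and \eqref{eq:flat} this gives
\[
  -\int_{Q\cap\R^2}(u\circ\Phi)(\partial_1a\,\partial_2c-\partial_2a\,\partial_1c)=\int_{Q\cap\R^2}a\,(q_1\partial_2c-q_2\partial_1c).
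\]
The two choices of $c$ show that $\partial_j(u\circ\Phi)=q_j$ in the sense of distributions for $j=1,2$. Hence $u\in W_\Gamma$.
\end{proof}

The following is a localized form of the standard regular decomposition.

\begin{lemma}\label{le:dec}
For every $\chi\in\Cc(\R^3)$ there are bounded linear operators $T_1$ and $T_0$ from $\sH(\rot,\Omega)$ into the vector fields and the functions in $\sH^1(\R^3)$, respectively, with values supported in a fixed ball, such that
\[
  \chi f=T_1f+\nabla T_0f\quad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
Split $\chi f$ by a finite partition of unity into pieces that are supported in $\Omega$ or in the range of a chart. Pull each piece of the second kind back to $Q\cap\R^3_-$, extend it by the reflection $(f_1,f_2,-f_3)(x_1,x_2,-x_3)$, and transport it to $O$. The sum is an extension $F\in\sH(\rot,\R^3)$ of $\chi f$ that depends linearly and boundedly on $f$. We have $F=w+\nabla v$ with
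\[
  w=(1-\Delta)^{-1}(F+\rot\rot F),\qquad v=-(1-\Delta)^{-1}\Div F,
\]
and $(1-\Delta)^{-1}$ maps $\sH^{-1}(\R^3)$ boundedly to $\sH^1(\R^3)$. Choose $\tilde\chi\in\Cc(\R^3)$ equal to $1$ on $\supp\chi$, and set $T_1f=\tilde\chi w-v\nabla\tilde\chi$ and $T_0f=\tilde\chi v$.
\end{proof}

We can now prove the first two main theorems.

\begin{proof}[Proof of Theorem~\ref{th:B}]
By Lemma~\ref{le:dual} and Theorem~\ref{th:cap}, only (i)$\Leftrightarrow$(v) is left. Since $\nabla T_0f=\chi f-T_1f$, Lemmas~\ref{le:lip} and~\ref{le:grad} show that $T_0$ maps $\hH_\Gamma$ boundedly into $W_\Gamma$. Likewise it maps $\hH_{\partial\Omega}$ into $W_{\partial\Omega}$.

Assume (v). Let $f\in\hH_\Gamma$ have bounded support and choose $\chi=1$ near it. The field $T_1f$ is a limit of smooth fields in $\hH_\Gamma$. By (v) there are smooth $u_n\to T_0f$ in $W_\Gamma$, and then $\nabla u_n\to\nabla T_0f$ in $\hH_\Gamma$. Together with Lemma~\ref{le:lip}(c) this proves (i).

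Assume (i). Let $u\in W_\Gamma$ have bounded support and choose $\chi=1$ near it. There are smooth $f_n\to\nabla u$ in $\hH_\Gamma$. By Corollary~\ref{co:full} we have $T_0f_n\in W_{\partial\Omega}\subseteq S_\Gamma$, and so $T_0\nabla u\in S_\Gamma$. The remainder $u-T_0\nabla u$ has the gradient $T_1\nabla u\in\hH_{\partial\Omega}$. By Lemma~\ref{le:grad} it also lies in $W_{\partial\Omega}\subseteq S_\Gamma$. Hence $u\in S_\Gamma$, which proves (v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
By Lemmas~\ref{le:model}, \ref{le:graph} and~\ref{le:ext}, all points outside $N$ are regular for $\Gamma_1$. Lemma~\ref{le:polar} gives (v), and therefore (i) and (ii) hold for $\Gamma=\Gamma_1$.

Graphs of continuous functions and sets of logarithmic capacity zero have no area. By Lebesgue's density theorem, neither has the boundary of an open set that satisfies \eqref{eq:thick}. So $\partial\Gamma_1$ is a null set and $Y_{\Gamma_1}=\hH_{\partial\Omega}\cap\cH_{\Gamma_0}$. The inclusions $\Cc_{\partial\Omega\setminus\Gamma_1}(\R^3)\subseteq\Cc_{\Gamma_0}(\R^3)\subseteq Y_{\Gamma_1}$ complete the proof.
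\end{proof}

\begin{remark}
By a theorem of Lewis \cite{Lewis}, $\Cc(\R^2)$ is dense in $\sH^1(V)$ for every bounded Jordan domain $V$. So Theorem~\ref{th:A} also holds for Jordan models that satisfy \eqref{eq:thick} and only have the $\sH^{1/2}$ extension property of Lemma~\ref{le:ext}.
\end{remark}

\section{The counterexample}\label{sec:neg}

A nonempty compact set $K\subseteq\R$ is a \emph{Beurling--Carleson set} if
\begin{equation}\label{eq:BC}
  \int_\R\log^+\frac1{\dist(t,K)}\dd t<\infty.
\end{equation}
Such a set has length zero. The middle thirds Cantor set is an example with positive logarithmic capacity. So is the symmetric Cantor set whose $n$th stage consists of $2^n$ intervals of length $3^{-n^2}$: its natural measure has energy at most $C\sum_n2^{-n}(n^2+1)$, and its Hausdorff dimension is zero. We prove the following more precise form of Theorem~\ref{th:C}.

\begin{theorem}\label{th:counter}
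Let $\Phi\colon Q\to O$ be a chart and let $K\subseteq Q\cap\R$ be a Beurling--Carleson set of positive logarithmic capacity. Then there is a rectifiable Jordan curve in $Q\cap\R^2$, locally polygonal outside $K$, whose interior $U$ has the following property. For $\Gamma_1=\Phi(U)$ and $\Gamma_0=\partial\Omega\setminus\overline{\Gamma_1}$ there are
\[
  f\in\cH_{\Gamma_1}\quad\text{and}\quad g\in\hH_{\partial\Omega}\cap\cH_{\Gamma_0}\quad\text{with}\quad b(f,g)\ne0,
\]
although $b(f,h)=0$ for every $h\in\sH^1(\Omega)$ with $\tantr h=0$ on $\Gamma_0$.
\end{theorem}

We first build two fields whose traces live on disjoint sets that touch along $K$, but whose pairing is not zero. This device goes back to Zhikov's checkerboard example for the Lavrentiev phenomenon \cite{Zh}; Cantor sets of contact points appear in \cite{FMM,BDS}. We then use that segments have no $\sH^1(\R^3)$ capacity. This lets us cut both traces along infinitely many segments at an arbitrarily small cost, until a single Jordan curve separates them.

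\subsection{Two fields with a nonzero pairing}

Replace $K$ by a small portion that still has positive capacity. After a translation along $\R$, a dilation and a restriction of the chart, we may assume that $[-4,4]^3\subseteq Q$ and $K\subseteq(0,1)$. As $K$ is a null set, we can choose the translation so that $K$ contains no dyadic rational. Fix a probability measure $\mu$ on $K$ with finite logarithmic energy.

Sets and compactly supported scalar functions in $Q$ will be transported to $O$ by $\Phi$ without change of notation, and the functions are extended by zero. Vector fields on $\Omega$ are formed from the transported functions.

Let $\Tree$ be the family of closed dyadic intervals $I\subseteq[0,1]$ that meet $K$. For $I\in\Tree$ let $m_I$ be the midpoint and $|I|$ the length, and put
\[
  R_I=I\times[\,|I|,2|I|\,]\subseteq\R^2.
\]
These squares have disjoint interiors. A point $t$ can lie in $I\in\Tree$ only if $|I|\ge\dist(t,K)$, and two points $s,t$ only if $|I|\ge|s-t|$. Hence
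\begin{align}
  \sum_{I\in\Tree}|I|&\le\int_0^1\Big(1+\log_2\frac1{\dist(t,K)}\Big)\dd t<\infty,\label{eq:length}\\
  \sum_{I\in\Tree}\mu(I)^2&\le\iint\Big(1+\log_2\frac1{|s-t|}\Big)\dd\mu(s)\dd\mu(t)<\infty.\label{eq:energy}
\end{align}
Fix $\zeta\in\Cc((-4,4)^3)$ with $\zeta=1$ on $[-3,3]^3$. Let $d(x)=\dist(x,K)$ for $x\in\R^3$, and define
\[
  u=\zeta\min\Big\{1,\frac{2x_2^+}d\Big\},\qquad u_n=\zeta\min\Big\{1,\frac{2x_2^+}{\max\{d,1/n\}}\Big\}.
\]
The $u_n$ are Lipschitz, and $u$ is locally Lipschitz on $\R^3\setminus K$.

\begin{lemma}\label{le:u}
We have $u_n\to u$ in $\sH^1(\Omega)$ and $\tangrad u_n\to\tangrad u$ in $\Lp1(\partial\Omega)$. Moreover, $u=0$ for $x_2<0$, and $u=1$ on $R_I$ for every $I\in\Tree$.
\end{lemma}

\begin{proof}
The gradients of $u$ and $u_n$, in space and along $\R^2$, are bounded by $C/d$, and $u_n=u$ where $d>1/n$. Since $d^2=\dist(x_1,K)^2+x_2^2+x_3^2$,
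\[
  \int_{-4}^4\int_{-4}^4\frac{\mathrm dx_2\dd x_3}{d(x)^2}+\int_{-4}^4\frac{\mathrm dx_2}{d(x_1,x_2,0)}\le C\Big(1+\log^+\frac1{\dist(x_1,K)}\Big).
\]
By \eqref{eq:BC}, dominated convergence gives both limits. On $R_I$ we have $d^2\le|I|^2+x_2^2\le2x_2^2$, so $u=1$ there.
\end{proof}

The second function is an extension of the continuous function $F(t)=\mu((-\infty,t])$. For $n\ge0$ let $F_n$ be the piecewise affine interpolant of $F$ with nodes $2^{-n}\mathbb Z$. Define $\psi\colon\R^2\to\R$ by
\[
  \psi(x_1,x_2)=F_n(x_1)\quad\text{for }|x_2|=2^{1-n},
\]
by affine interpolation in $x_2$ between these levels, by $F_0(x_1)$ for $|x_2|\ge2$, and by $F(x_1)$ for $x_2=0$. Choose $\theta\in\Cc((-2,2))$ with $\theta=1$ on $[-1,1]$, and put
\[
  v(x)=\zeta(x)\psi(x_1,x_2),\qquad\eta(x)=\theta(x_1)\theta(x_2)\theta(x_3).
\]

\begin{lemma}\label{le:v}
The fields $f_0=\nabla u$ and $g_0=\eta\nabla v$ on $\Omega$ satisfy $b(f_0,g_0)=-1$. Moreover, $g_0\in\hH_{\partial\Omega}$, and $\tantr g_0$ vanishes a.e.\ outside $([0,1]\times[-2,0])\cup\bigcup_{I\in\Tree}R_I$.
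\end{lemma}

\begin{proof}
The function $\psi$ is continuous and even in $x_2$. It equals $0$ for $x_1\le0$ and $1$ for $x_1\ge1$. Let $I\subseteq[0,1]$ be any dyadic interval of length $2^{-n}$. On $I$ the functions $F_n$ and $F_{n+1}$ have slopes at most $2\mu(I)/|I|$ and differ by at most $\mu(I)$. Thus
\[
  |\nabla\psi|\le3\mu(I)/|I|\quad\text{on }I\times[\,|I|,2|I|\,].
\]
In particular $\nabla\psi=0$ on this square if $I\notin\Tree$. By \eqref{eq:energy} and the continuity across $x_2=0$, we have $\psi\in\sH^1_{\mathrm{loc}}(\R^2)$. So $v\in W_{\partial\Omega}$. Lemmas~\ref{le:grad} and~\ref{le:lip} give $g_0\in\hH_{\partial\Omega}$ and $\tantr g_0=\eta\tangrad v$, which vanishes where claimed.

We have $-b(f_0,g_0)=\int_\Omega\nabla u\cdot(\nabla\eta\times\nabla v)$, and we compute this integral in the chart. Formula \eqref{eq:flat} extends to $c=\psi(x_1,x_2)$ by mollifying $\psi$ in the plane. Since $\partial_1\eta\,\partial_2\psi=0$,
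\[
  -b(f_0,g_0)=-\int_{-2}^2\int_0^1u(x_1,x_2,0)\,\theta'(x_2)\,\partial_1\psi\dd x_1\dd x_2.
\]
The integrand vanishes for $x_2<1$. On the remaining square $R_{[0,1]}$ we have $u=1$ and $\int_0^1\partial_1\psi\dd x_1=1$. So the right-hand side equals $-\int_1^2\theta'=1$.
\end{proof}

\subsection{Cutting along segments}

Let $A\subseteq\R^2$ be a finite union of compact segments. For $0<r<1$ the Lipschitz function
\[
  \chi_r(x)=\min\Big\{1,\frac{\log^+(r/\dist(x,A))}{\log(1/r)}\Big\},\qquad x\in\R^3,
\]
equals $1$ within distance $r^2$ of $A$ and vanishes beyond distance $r$. For $s\le1$ the $s$-neighborhood of $A$ has volume at most $Cs^2$. Hence
\begin{equation}\label{eq:cut}
  \norm{\chi_r}_{\sH^1(\R^3)}^2+\norm{\chi_r}_{\Lp2(\R^2)}^2\le\frac C{\log(1/r)}\to0\qquad(r\to0).
\end{equation}

\begin{lemma}\label{le:cut}
There are $f\in\sH(\rot,\Omega)$ and $g\in\hH_{\partial\Omega}$ with $b(f,g)\ne0$ and the following properties.
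\begin{enumerate}[label=\textup{(\alph*)}]
\item $\tantr g$ vanishes a.e.\ where $\tantr g_0$ does, and also a.e.\ in a neighborhood of each $\partial R_I$, $I\in\Tree$.
\item There is a measurable $\rho\colon\partial\Omega\to[0,1]$ that vanishes in a neighborhood of each segment $\{m_I\}\times[0,2|I|]$, $I\in\Tree$, such that
\begin{equation}\label{eq:f}
  b(f,h)=\int_{\partial\Omega}\rho\,(\nu\times\tangrad u)\cdot h\dd\sigma\quad\text{for all bounded }h\in\sH^1(\Omega).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $\Tree$ as $I_1,I_2,\dots$ and fix $\epsilon>0$. We define inductively
\[
  g_k=(1-\alpha_k)g_{k-1},\qquad f_k=(1-\beta_k)f_{k-1},
\]
where $\alpha_k$ is a function $\chi_r$ for $A=\partial R_{I_k}$ and $\beta_k$ is a function $\chi_r$ for $A=\{m_{I_k}\}\times[0,2|I_k|]$.

The first of these sets lies in $\{x_2>0\}$, where $v$ is locally Lipschitz. So $g_{k-1}$, $\rot g_{k-1}$ and $\tantr g_{k-1}$ are bounded near it. The second set avoids $K$, because $m_{I_k}$ is a dyadic rational. So $f_{k-1}$ and $\rot f_{k-1}$ are bounded near it. By Lemma~\ref{le:lip}(b), the product rule and \eqref{eq:cut}, we can choose the radii so small that
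\[
  \norm{\alpha_kg_{k-1}}_{\hH_{\partial\Omega}}+\norm{\beta_kf_{k-1}}_{\sH(\rot,\Omega)}\le2^{-k}\epsilon.
\]
Then $g_k\to g$ in $\hH_{\partial\Omega}$ and $f_k\to f$ in $\sH(\rot,\Omega)$, and the limits are $\epsilon$-close to $g_0$ and $f_0$. For small $\epsilon$, Lemma~\ref{le:v} gives $b(f,g)\ne0$. Property (a) follows from $\tantr g_k=\prod_{j\le k}(1-\alpha_j)\,\tantr g_0$.

Let $\rho_k=\prod_{j\le k}(1-\beta_j)$, and let $\rho$ be the pointwise limit of this decreasing sequence. By Lemma~\ref{le:lip},
\[
  b(\rho_k\nabla u_n,h)=\int_{\partial\Omega}\rho_k\,(\nu\times\tangrad u_n)\cdot h\dd\sigma
\]
for $h\in\Cc(\R^3)$. As $u_n$ has compact support, this extends to all $h\in\sH^1(\Omega)$. If $h$ is bounded, Lemma~\ref{le:u} lets us pass to the limit $n\to\infty$, which replaces $\rho_k\nabla u_n$ by $f_k$. Now $k\to\infty$ and dominated convergence give \eqref{eq:f}.
\end{proof}

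\subsection{The interface}

It remains to draw a Jordan curve such that the trace of $g$ lives inside it and the trace of $f$ outside, see Figure~\ref{fig:U}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=8,yscale=2]
  \fill[gray!50] (-0.1,-0.3) rectangle (1.1,0);
  \foreach \xa/\len in {0/1,0/0.5,0.5/0.5,0/0.25,0.75/0.25,0/0.125,0.125/0.125,0.75/0.125,0.875/0.125}{
    \fill[gray!50] ({\xa+0.01},{\len+0.02}) rectangle ({\xa+\len-0.01},{2*\len-0.02});
    \fill[gray!50] ({\xa+\len/2-0.003},-0.01) rectangle ({\xa+\len/2+0.003},{\len+0.03});
  }
  \node at (0.5,1.5) {$D_{[0,1]}$};
  \node at (0.25,0.75) {$D_{[0,1/2]}$};
  \node at (0.75,0.75) {$D_{[1/2,1]}$};
  \node at (0.5,-0.16) {$R$};
\end{tikzpicture}
\caption{The first generations of $U$, not to scale. Each square $D_I$ is attached to $R$ by its own thin leg, which passes between the smaller squares.}
\label{fig:U}
\end{figure}

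\begin{proof}[Proof of Theorem~\ref{th:counter}]
Let $f$, $g$ and $\rho$ be as in Lemma~\ref{le:cut}.

\step{1}{Shrink the squares.}
For $I\in\Tree$ choose $0<\epsilon_I<|I|/4$ so small that $\tantr g=0$ a.e.\ on $R_I\setminus D_I$, where
\[
  D_I=\{x\in R_I\mid\dist(x,\partial R_I)\ge\epsilon_I\}.
\]
The closed squares $D_I$ are pairwise disjoint.

\step{2}{Attach legs.}
Let $A_I=\{m_I\}\times[0,|I|+\epsilon_I]$. These segments avoid $K$, and they are pairwise disjoint because different dyadic intervals have different midpoints. Moreover, $A_I$ does not meet the interior of $R_J$ for $J\ne I$. If $|J|>|I|$, then $R_J$ lies above $A_I$, and if $|J|\le|I|$, then $m_I$ is not an interior point of $J$. Hence $A_I$ is disjoint from
\[
  Z_I=K\cup\bigcup_{J\ne I}(D_J\cup A_J).
\]
This set is compact, since $D_J\cup A_J$ lies within distance $3|J|$ of $K$ and there are only finitely many $J$ of each length. Choose
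\[
  0<\delta_I<\min\big\{\tfrac14|I|,\tfrac13\dist(A_I,Z_I)\big\}
\]
so small that $\rho=0$ on the leg $L_I=[m_I-\delta_I,m_I+\delta_I]\times[0,|I|+\epsilon_I]$. Then the T-shaped closed polygons $P_I=D_I\cup L_I$ are pairwise disjoint, and $P_I$ has perimeter at most $7|I|$. It meets the rectangle $R=[-1,2]\times[-2,0]$ exactly in its foot $[m_I-\delta_I,m_I+\delta_I]\times\{0\}$.

\step{3}{Define the curve.}
Map $\partial R$ into $\R^2$ as follows. Outside the feet take the identity. Map the foot of $P_I$ homeomorphically onto the complementary arc of $\partial P_I$, keeping the endpoints fixed. Since the diameters of the $P_I$ tend to $0$, this map is a uniform limit of continuous maps. It is injective by the second step. So its image is a Jordan curve, which has finite length by \eqref{eq:length}.

Let $U$ be the union of the interior of $R$, the interiors of the $P_I$, and the feet without their endpoints. This set is open, bounded and connected. The $P_I$ accumulate only at $K\subseteq\partial R$, so $\overline U=R\cup\bigcup_IP_I$ and $\partial U$ is our curve. Hence $U$ is the interior of the curve. Near a point outside $K$ only finitely many $P_I$ are present, so the curve is polygonal there.

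\step{4}{Check the traces.}
By Lemmas~\ref{le:v} and~\ref{le:cut}(a) and the first step, $\tantr g=0$ a.e.\ outside $R\cup\bigcup_ID_I\subseteq\overline U$. Thus $g\in\hH_{\partial\Omega}\cap\cH_{\Gamma_0}$.

By Lemma~\ref{le:u}, $\tangrad u=0$ a.e.\ on $R$ and on each $D_I$. On each $L_I$ we have $\rho=0$. Hence the integral in \eqref{eq:f} only extends over $\Gamma_0$, and $b(f,h)=0$ for all bounded $h\in\sH^1(\Omega)$ with $\tantr h=0$ on $\Gamma_0$. An unbounded $h$ of this kind is the $\sH^1(\Omega)$ limit of the fields $h\min\{1,n/|h|\}$, which satisfy the same boundary condition. So $b(f,h)=0$ in this case too. In particular \eqref{eq:weak} holds on $\Gamma_1$ with $q=0$, that is, $f\in\cH_{\Gamma_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Apply Theorem~\ref{th:counter} to any chart and a small copy of the middle thirds Cantor set. By the Jordan curve theorem, $\Sigma=\Phi(\partial U)$ is the boundary of both $\Gamma_0$ and $\Gamma_1$.

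The functional $h\mapsto b(h,g)-\scp{\tanxtr h}{\tantr g}_{\Lp2(\Gamma_1)}$ is continuous on $\hH_{\Gamma_1}$. It vanishes on $\Cc(\R^3)$, and hence on $\sH^1(\Omega)$ since $\Gamma_1$ is bounded. At $f$ it has the value $b(f,g)\ne0$. This proves (a). The functional $b(f,\cdot)$ is continuous on $\sH(\rot,\Omega)$. It vanishes on the set in (b), but not at $g$. This proves (b).
\end{proof}

Theorems~\ref{th:A} and~\ref{th:counter} together determine the admissible exceptional sets among the Beurling--Carleson sets.

\begin{corollary}\label{co:sharp}
Let $\Phi\colon Q\to O$ be a chart and let $K\subseteq Q\cap\R$ be a Beurling--Carleson set. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ has logarithmic capacity zero.
\item $\Cc(\R^3)$ is dense in $\hH_\Gamma$ for every open $\Gamma$ that is modelled on the subgraph of a Lipschitz function at each point of $\partial\Gamma\setminus\Phi(K)$.
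\end{enumerate}
\end{corollary}

\begin{remark}
The field $g\in\cH_{\Gamma_0}$ is not an $\sH(\rot,\Omega)$ limit of fields in $\Cc_{\Gamma_0}(\R^3)$. So the equality of weak and strong \emph{homogeneous} boundary conditions \cite[Thm.~4.5]{BPS} does not extend from Lipschitz interfaces to rectifiable Jordan curves either.
\end{remark}

\section{Conclusion}

On a weakly Lipschitz domain and for an arbitrary open part $\Gamma$ of its boundary, the two density problems of \cite{SP} are equivalent to each other and to a local problem for scalar functions. On bounded domains that problem is decided by condenser capacities. Density holds for continuous graphs and for extension domains, up to an exceptional set of logarithmic capacity zero. It fails for a rectifiable Jordan curve, even when $\sH^1$ fields are allowed as approximants. Thus the problem of \cite[Sec.~5]{WS} has a negative answer in general, and some hypothesis on the interface is necessary.

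The exact criterion is analytic, and we do not claim a purely metric description of the admissible interfaces. Likewise, Corollary~\ref{co:sharp} classifies the exceptional sets only among the Beurling--Carleson subsets of a line in a chart.

\end{document}
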